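\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title[Celestial integrals with negative multiplicities]
{Celestial integrals with negative multiplicities: a counterexample in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
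Aluffi's integral on a modification system does not depend on the
resolution used to compute it, provided that all multiplicities are
greater than $-1$. Its formula makes sense whenever no multiplicity
equals $-1$, and Aluffi, following Veys, asked whether independence
persists in this range. We show that it fails in every dimension at
least four. It fails already for the stringy Chern class and Euler number
of a projective variety with Cartier canonical divisor, computed on
projective log resolutions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%

\section{Introduction}\label{intro}

This paper concerns the range of validity of the `celestial' integral
introduced by Paolo Aluffi in \cite{Alu}. Given a variety $X$ and a
divisor $\cD$ on one of its modifications, the integral is computed on
a nonsingular modification $\pi:V\to X$ on which
$\cD+K_\pi=\sum m_jE_j$ has normal crossings, by a formula with
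denominators $1+m_j$. The main result of \cite{Alu} (Claim~3.5 and
Theorem~3.7) is that the outcome does not depend on $\pi$ if all
$m_j>-1$. For $\cD=0$ this hypothesis says that $X$ is log terminal.
The integral is then the {\em stringy Chern class\/} of $X$, found
independently in \cite{dFLNU}, and its degree is Victor Batyrev's
stringy Euler number \cite{Bat}.

The formula only needs $m_j\ne -1$, and \S8 of \cite{Alu} asks whether
this weaker condition suffices for independence. For stringy Euler
numbers and log resolutions, this is Question~I of Willem Veys
(\cite{VeyZ}, 0.3; \cite{VeyA}, \S8.1).

We find that {\em the answer to both questions is negative in every
dimension $\ge 4$.\/} We construct a normal projective fourfold with
Cartier canonical divisor, and two projective log resolutions of it in
which $-1$ does not occur as a discrepancy, such that the two stringy
Euler numbers differ by $\frac23$ (Theorem~\ref{main}). The
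resolutions are isomorphic over the complement of one point. It follows
that the stringy $E$-function and the elliptic genus also depend on the
resolution. With the notion of resolving variety used in \cite{Alu},
independence fails even for an integral divisor on the modification
system of $\Pbb^4$. These consequences are drawn in
\S\ref{applications}.

The example comes from the form
$$(1+x_1y_1+x_2y_2)\,dx_1\wedge dy_1\wedge dx_2\wedge dy_2$$
on $\Abb^4$. In \S\ref{flips} we describe two toric fourfolds related
by four flips, and in \S\ref{form} we compute the effect of the flips
on the integral of the divisor of this form. In \S\ref{contraction} we
alter both varieties away from the flips, so that the divisor becomes
the relative canonical divisor of a contraction.

In the other direction, the components of the integral of codimension
$\le 2$ never depend on the resolution (Proposition~\ref{low}), while
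every component of codimension $\ge 4$ may depend on it
(Corollary~\ref{alldim}). We have not been able to settle codimension
three; in particular, the question remains open for
threefolds.\vskip 6pt

The published results on the question that we know of are positive and
partial. Veys treated normal surfaces in \cite{VeyS}, and Robert
Waelder extended this to the elliptic genus \cite{Wae}. In arbitrary
dimension Veys proved independence within restricted classes of
resolutions, such as those factoring through the blow-up of the
singular locus (\cite{VeyZ}, \S5). The method is to perturb the
multiplicities by a divisor common to the two resolutions, and then
to apply weak factorization \cite{AKMW}. It also appears in the work of
Lev Borisov and Anatoly Libgober (\cite{BL}, Remark~3.11) and in
\cite{Alu}, \S8.

The closest precedent for our construction, and its starting point, is
Example~3.4 of \cite{VeyP}. There Veys shows that a multivalued form
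with a pole along a conic has different principal value integrals on two
birational copies of $\Pbb^2$. Those two planes are not
modifications of a common variety, so the example does not answer the
questions above. The main point here is to confine a similar phenomenon
to a locus that can be contracted.

%%%

\section{Integrals with negative multiplicities}\label{setup}

\subsection{}
We work over $\Cbb$, and Chow groups have rational coefficients.
Divisors with normal crossings are understood to have nonsingular
components. A {\em log resolution\/} is a proper birational map from a
nonsingular variety, whose exceptional locus is a divisor with normal
crossings. The base variety $X$ is normal and $K_X$ is $\Qbb$-Cartier.
We set $K_\pi=K_V-\pi^*K_X$ for $\pi:V\to X$; this is the `$\omega$
flavor' of \cite{Alu}. A divisor $\cD$ of the modification system
$\cC_X$ is a Cartier divisor on some modification of $X$, taken up to
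pull-back.

\begin{defin}\label{adm}
A proper birational map $\pi:V\to X$, with $V$ nonsingular, is {\em
admissible\/} for $\cD$ if $\cD$ is represented on $V$ and
$\cD+K_\pi=\sum m_jE_j$, where $E=\sum E_j$ has normal crossings and
all $m_j\ne -1$. In this case we set
$$\gamma(\pi,\cD):=\pi_*\Big(c(TV(-\log E))\cdot
\prod_j\Big(1+\frac{E_j}{1+m_j}\Big)\cap [V]\Big)\in A_*X\quad.$$
\end{defin}

If all $m_j>-1$, this is the identity manifestation of
$\int_{\cC_X}\one(\cD)\,d\mathfrak c_X$.

\subsection{}\label{weights}
{\em Weights.\/} Let $\Delta=\sum m_jE_j$ have normal crossings on a
nonsingular variety $V$, with all $m_j\ne -1$. Its {\em weight\/} is
the constructible function
$$\mu_\Delta(p)=\prod_{E_j\ni p}\frac 1{1+m_j}\quad.$$
Components of multiplicity $0$ do not affect it. For a constructible
function $\mu$ and a closed subset $Z$ we write
$\chi(Z,\mu)=\sum_t t\cdot\chi(Z\cap\mu^{-1}(t))$. The push-forward of
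$\mu$ is then given by $\pi_*\mu(x)=\chi(\pi^{-1}(x),\mu)$. If a torus
acts on $Z$ and preserves $\mu$, then $Z$ may be replaced by its fixed
locus in $\chi(Z,\mu)$.

Let $c_*$ be MacPherson's transformation \cite{Mac}, which commutes
with proper push-forward. By \cite{Alu}, Lemma~5.4, the class pushed
forward in Definition~\ref{adm} equals $c_*(\mu_\Delta)$, for
$\Delta=\cD+K_\pi$. Therefore
\begin{equation}\label{csm}
\gamma(\pi,\cD)=c_*(\pi_*\mu_\Delta)\quad.
\end{equation}
For complete $X$, the degree of this class is $\chi(V,\mu_\Delta)$.
When $\cD=0$, this is Batyrev's expression for the stringy Euler number.

The following is well known (cf.~\cite{VeyZ}, Lemma~2.3.2).

\begin{lemma}\label{blowup}
Let $\alpha$ be the blow-up of $V$ along a nonsingular center having
normal crossings with $\sum E_j$, and let
$\Delta'=\alpha^*\Delta+K_\alpha$. If no multiplicity of $\Delta'$
equals $-1$, then $\alpha_*\mu_{\Delta'}=\mu_\Delta$.
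\end{lemma}

\begin{proof}
At a point of the center, choose coordinates $t_1,\dots,t_n$ in which
the $E_j$ are coordinate hyperplanes and the center is
$t_1=\dots=t_d=0$. Let $\ell_i-1$ be the multiplicity of $\{t_i=0\}$ in
$\Delta$. The exceptional divisor has multiplicity $\ell-1$, where
$\ell=\ell_1+\dots+\ell_d$. Only the $d$ coordinate points of the fiber
$\Pbb^{d-1}$ contribute, and the $i$-th one has weight
$\ell_i/(\ell\cdot\ell_1\cdots\ell_n)$. These weights add up to
$1/(\ell_1\cdots\ell_n)$.
\end{proof}

\subsection{}
Here is the main result. Its proof occupies
\S\S\ref{flips}--\ref{contraction}.

\begin{theorem}\label{main}
There exist a normal projective fourfold $X$ with $K_X$ Cartier, a
point $o\in X$, and log resolutions $\pi_\pm:V^\pm\to X$ with $V^\pm$
projective, such that:
\begin{itemize}
\item $V^+$ and $V^-$ are isomorphic over $X\smallsetminus\{o\}$;
\item all discrepancies of $\pi_+$ and $\pi_-$ belong to
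$\{-4,-3,-2,0,1\}$;
\item $\gamma(\pi_+,0)-\gamma(\pi_-,0)=\frac23\,[o]$.
\end{itemize}
More precisely, the push-forwards of the two weights differ by
$\frac23\,\one_{\{o\}}$.
\end{theorem}

\begin{corol}\label{alldim}
For every $n\ge 4$ there is a normal projective $n$-fold with Cartier
canonical divisor, and two projective log resolutions with no
discrepancy equal to $-1$, whose stringy Chern classes differ in each
codimension $4,\dots,n$. The stringy Euler numbers differ by
$\frac23(n-3)$.
\end{corol}

\begin{proof}
Take products with $\Pbb^{n-4}$. By \eqref{csm}, the two classes differ
by $\frac23\,c(T\Pbb^{n-4})\cap[\{o\}\times\Pbb^{n-4}]$. Each component
of this class has positive degree with respect to an ample divisor.
\end{proof}

%%%

\section{Four toric flips}\label{flips}

\subsection{}
{\em Notation.\/} Our reference for toric varieties is \cite{CLS}. We
use one letter $\rho$ for a ray, for its primitive generator, and for
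the corresponding homogeneous coordinate. A cone is named by listing
its rays, and $D_\tau$ is the orbit closure of the cone $\tau$. The
chart of a maximal cone is obtained by setting all other homogeneous
coordinates equal to~$1$.

Let $x_1,y_1,x_2,y_2$ be the standard basis of $\Zbb^4$, in this order,
and put
\begin{align*}
a&=(-2,1,-2,1), & r&=(-1,0,-1,0), & u&=a+x_2=(-2,1,-1,1),\\
b&=(-3,2,-2,1), & s&=(0,-1,0,-1), & v&=b+y_1=(-3,3,-2,1).
\end{align*}

\subsection{}
Modulo $x_1$ and $x_2$, the cycle of rays $y_2,a,b,y_1,s$ becomes
$$(0,1),\ (1,1),\ (2,1),\ (1,0),\ (-1,-1)\quad.$$
This is the fan of a surface $Y_0$ obtained by blowing up $\Pbb^2$
twice; on it $D_a^2=-2$ and $D_b^2=-1$. Let $Y$ be the toric fourfold
whose maximal cones consist of two consecutive rays of the cycle and
two of $x_1,x_2,r$. It is a $\Pbb^2$-bundle over $Y_0$, with fiber
coordinates $(x_1:x_2:r)$, so it is nonsingular and projective. Put
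\begin{gather*}
A=D_a+D_b,\qquad R=D_r,\qquad S=D_s,\qquad M=R+3S,\\
C_a=D_{ax_1x_2},\qquad C_b=D_{bx_1x_2},\qquad Q=D_{bx_1}.
\end{gather*}
The curves $C_a$ and $C_b$ are disjoint from $R\cup S$.

\begin{lemma}\label{Y}
\begin{enumerate}
\item The classes $S$, $S-A$, and $M$ are base-point-free.
\item $Q\cong\Pbb^1\times\Pbb^1$, with $C_b$ and $R\cap Q$ in the same
ruling.
\item An irreducible curve $C\subset Y$ with $M\cdot C=S\cdot C=0$ is
either a member of this ruling or the curve $C_a$. Moreover
$A\cdot C_a=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the five invariant curves of $Y_0$, in the order above, the
classes $S$, $S-A$, and $3S-2D_a-3D_b$ have degrees $(1,0,0,1,1)$,
$(0,1,0,0,1)$, and $(1,1,1,0,3)$. They are nef, hence base-point-free.
On $Y$ we have
$$D_{x_1}\sim R+2D_a+3D_b,\qquad D_{x_2}\sim R+2A\quad.$$
Thus $M$ is equivalent to each of $R$, $D_{x_1}$, $D_{x_2}$ plus a
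base-point-free class, and these three divisors have no common point.

(2) The surface $Q$ is ruled over the curve $D_b\subset Y_0$, with
disjoint sections $C_b$ and $R\cap Q$. They are linearly equivalent,
since $A\cdot D_b=0$ on $Y_0$.

(3) As $M$ is ample on the fibers and $S\cdot C=0$, the curve $C$ maps
onto $D_a$ or $D_b$ in $Y_0$. Also $R\cdot C=0$. In the first case
$D_{x_1}\cdot C$ and $D_{x_2}\cdot C$ are negative, so $C=C_a$, and
$A\cdot C_a=-2+1$. In the second case $D_{x_1}\cdot C<0$, so
$C\subset Q$ and (2) applies.
\end{proof}

\subsection{}\label{fourflips}
Let $Y^-$ be the blow-up of $Y$ along the disjoint surfaces $D_{ax_2}$
and $D_{by_1}$, that is, the star subdivision at $u$ and $v$. Its
maximal cones containing neither $r$ nor $s$ are
$$aux_1y_2,\quad abux_1,\qquad
ux_1x_2y_2,\quad bux_1x_2,\quad bvx_1x_2,\quad vx_1y_1x_2\quad.$$

Suppose that a simplicial fan contains the cones $\sigma\rho_1\rho_2\rho_3$
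and $\sigma'\rho_1\rho_2\rho_3$, and that a positive combination of
$\sigma,\sigma'$ equals a positive combination of
$\rho_1,\rho_2,\rho_3$. Then the two cones may be replaced by the three
cones $\sigma\sigma'\rho_i\rho_j$, which have the same union and the
same faces on its boundary. We perform four such flips, in the
following order.
$$\begin{array}{l|l|l}
\text{relation} & \text{cones removed} & \text{cones added}\\ \hline
u+v=2b+x_1+x_2 & bx_1x_2\{u,\,v\} & uv\{bx_1,\,bx_2,\,x_1x_2\}\\
u+2y_1=v+x_1+x_2 & vx_1x_2\{u,\,y_1\} & uy_1\{vx_1,\,vx_2,\,x_1x_2\}\\
y_1+y_2=u+2x_1+x_2 & ux_1x_2\{y_1,\,y_2\} & y_1y_2\{ux_1,\,ux_2,\,x_1x_2\}\\
v+y_2=2u+x_1+y_1 & ux_1y_1\{v,\,y_2\} & vy_2\{ux_1,\,uy_1,\,x_1y_1\}
\end{array}$$
Call the result $Y^+$. The net effect is to replace the last four cones
in our list by the eight cones
$$uv\{x_1y_2,\,y_1y_2,\,y_1x_2,\,bx_2,\,bx_1\},\qquad
x_1y_1x_2y_2,\qquad vx_1y_1y_2,\qquad uy_1x_2y_2\quad.$$
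The first six have determinant $\pm1$. The last two have determinant
$\pm2$, and the half-sums of their generators are the lattice vectors
$$p_1=(-1,2,-1,1),\qquad p_2=(-1,1,0,1)\quad.$$
So these two charts are copies of $\Abb^4/\{\pm1\}$.

Let $\Phi\subset Y^-$ be the chain of three curves $D_{ux_1x_2}$,
$D_{bx_1x_2}$, $D_{vx_1x_2}$; it lies over $C_a\cup C_b$. Let
$\Phi^+\subset Y^+$ be the union of the orbits of all cones, of any
dimension, that are not in the fan of $Y^-$. Then
$$Y^+\smallsetminus\Phi^+=Y^-\smallsetminus\Phi\quad,$$
and this open set contains $R\cup S$.

\begin{lemma}\label{proj}
The variety $Y^+$ is projective.
\end{lemma}

\begin{proof}
Let $\Theta=10D_a+7D_b+3D_u+5D_v$. By the toric Kleiman criterion, it
suffices to show that $\Theta+k(R+4S)$ is positive on every invariant
curve for $k\gg0$. Up to a positive factor, the degree of $\Theta$ on
such a curve is found by substituting its coefficients in the
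corresponding wall relation (\cite{CLS}, \S\S6.3--6.4).

A curve that meets $R\cup S$ without lying in it has positive degree
for $R+4S$. A curve in $R\cup S$ may be viewed in $Y^-$, where
$R+4S=M+S$ is nef. If the degree is $0$, then by Lemma~\ref{Y} the
curve is a fiber of $D_u$, a fiber of $D_v$, or $D_{rbx_1}$. The
relations are $a+x_2=u$, $b+y_1=v$, and $a+v=2b+x_1$, and $\Theta$
takes the values $7$, $2$, $1$.

There remain the fourteen curves disjoint from $R\cup S$:
$$\begin{array}{l|l|c}
\text{walls} & \text{relation} & \Theta\\ \hline
vy_2\{u,\,x_1,\,y_1\} & 2u+x_1+y_1=v+y_2 & 1\\
uy_1\{v,\,x_2,\,y_2\} & 2v+x_2+y_2=3u+3y_1 & 1\\
x_1y_1y_2 & v+3x_1+2x_2=3y_1+y_2 & 5\\
y_1x_2y_2 & u+2x_1+x_2=y_1+y_2 & 3\\
ux_1y_2 & a+v+2y_2=4u+3x_1 & 3\\
ux_1\{a,\,v\} & b+y_2=2u+x_1 & 1\\
bux_1 & a+v=2b+x_1 & 1\\
buv & 2b+x_1+x_2=u+v & 6\\
uvx_2 & b+y_1=v & 2
\end{array}$$
All values are positive.
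\end{proof}

%%%

\section{The effect of the flips on the integral}\label{form}

\subsection{}
On the chart $x_1y_1x_2y_2$, consider
$$F=1+x_1y_1+x_2y_2,\qquad
\omega=F\,dx_1\wedge dy_1\wedge dx_2\wedge dy_2\quad.$$
On each birational model, let $B$ be the closure of the quadric $F=0$.
Let $\mu$ be the weight of $\dv\omega$, when it is defined.

For $\rho=(\xi_1,\eta_1,\xi_2,\eta_2)$ put
$\nu(\rho)=(\nu_1,\nu_2)=(\xi_1+\eta_1,\xi_2+\eta_2)$. These are the
orders of $x_1y_1$ and $x_2y_2$ along $D_\rho$. The order $m$ of
$\omega$ along $D_\rho$ is given by
$1+m=\nu_1+\nu_2+\min(0,\nu_1,\nu_2)$. We will need three more rays,
$$z=u+v,\qquad q_1=v+y_1+y_2,\qquad q_2=u+y_1+y_2\quad,$$
and the values are as follows.
$$\begin{array}{c|ccccc}
\rho & x_1,y_1,p_1,q_1 & x_2,y_2,p_2,q_2 & u & v & a,b,z,r,s\\ \hline
\nu(\rho) & (1,0) & (0,1) & (-1,0) & (0,-1) & (-1,-1)\\
1+m & 1 & 1 & -2 & -2 & -3
\end{array}$$
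Along $B$ we have $1+m=2$. The table also shows that the homogeneous
equation of $B$, on any of our toric models, is
\begin{equation}\label{cox}
F=abzuvrs+p_1q_1v\,x_1y_1+p_2q_2u\,x_2y_2\quad,
\end{equation}
where rays absent from the model are omitted.

\begin{lemma}\label{minus}
The divisor of $\omega$ has normal crossings on $Y^-$, and
$\chi(\Phi,\mu)=-\frac13$.
\end{lemma}

\begin{proof}
On $Y$ we have $F=abs\,r+y_1x_1+y_2x_2$, and $y_1,y_2$ have no common
zeros. So $B$ and $R$ cut two distinct lines on each fiber of
$Y\to Y_0$. It follows that $B+A+R+S$ has normal crossings, and has
normal crossings with the fiber $D_{by_1}$. Along $D_a$ we have
$y_1\ne0$, so $r$, $x_2$, $F$ are independent linear forms on the
fibers. Hence the divisor has normal crossings with $D_{ax_2}$ as well.
This proves the first assertion.

By \eqref{cox}, $\Phi\subset B$. The weight is thus constant on the
one-dimensional orbits in $\Phi$, and only its four fixed points count.
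Their cones are $ux_1x_2y_2$, $bux_1x_2$, $bvx_1x_2$, $vx_1y_1x_2$,
and their weights are $-\frac14$, $\frac1{12}$, $\frac1{12}$,
$-\frac14$.
\end{proof}

\subsection{}
Let $Y'$ be the star subdivision of $Y^+$ at $z$. Let $Y''$ be the
blow-up of the two singular points of $Y'$, that is, the star
subdivision at $p_1$ and $p_2$; it is nonsingular. Denote by $\Phi'$
and $\Phi''$ the inverse images of $\Phi^+$.

\begin{lemma}\label{plus}
On $Y''$, the components of $\dv\omega$ together with $D_{p_1}$ and
$D_{p_2}$ have normal crossings, and $\chi(\Phi'',\mu)=\frac13$.
\end{lemma}

\begin{proof}
The two-dimensional subtorus $T$ with lattice $\ker\nu$ preserves $B$.
It has fixed points on the orbit of a cone only if the span of the cone
contains $\ker\nu$. No ray lies in $\ker\nu$, so such a cone is either
maximal or spanned by three rays with proportional images under $\nu$.
Leaving out $r$ and $s$, the only such triples are $ux_1y_1$,
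$vx_2y_2$, and $abz$, and none is a cone of $Y'$. Hence $T$ has exactly
thirteen fixed points in $\Phi'$. One is the origin of the chart
$x_1y_1x_2y_2$, which is not on $\dv\omega$ and has weight $1$. The
others are listed here, with the local form of \eqref{cox} and their
contribution.
$$\begin{array}{l|l|r||l|l|r}
zux_1y_2 & x_1+u(z+y_2) & 1/12 & zvx_1y_2 & y_2+v(z+x_1) & 1/12\\
zuy_1y_2 & y_1+u(z+y_2) & 1/12 & zvy_1y_2 & y_2+v(z+y_1) & 1/12\\
zuy_1x_2 & y_1+u(z+x_2) & 1/12 & zvy_1x_2 & x_2+v(z+y_1) & 1/12\\
zubx_1 & x_1+u(bz+1) & -1/36 & zvbx_2 & x_2+v(bz+1) & -1/36\\
zubx_2 & 1+u(bz+x_2) & -1/18 & zvbx_1 & 1+v(bz+x_1) & -1/18\\
uy_1x_2y_2 & y_1+u(1+x_2y_2) & -1/2 & vx_1y_1y_2 & y_2+v(1+x_1y_1) & -1/2
\end{array}$$
In the first five rows, either $F$ is a unit at the origin, or $F$ can
replace one of the coordinates $x_i,y_i$, whose zero divisor is not a
component of $\dv\omega$. So the crossings are normal, and the number
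listed is the weight of the origin.

The last row gives the singular points. In the chart on the left,
$(u,F,x_2,y_2)$ is a system of coordinates on $\Abb^4$, and all four
are odd under $-1$. The blow-up therefore has normal crossings, and its
exceptional divisor is a $\Pbb^3$ on which $D_u$ and $B$ cut two
coordinate planes. The four coordinate points have weights $\frac12$,
$-\frac12$, $-\frac14$, $-\frac14$, with sum $-\frac12$. The chart on
the right is treated in the same way.

The locus where the crossings are not normal has closed $T$-invariant
image in $Y'$. This image lies in $\Phi'$ by Lemma~\ref{minus}, and we
have seen that it contains no fixed point. So it is empty, by Borel's
fixed point theorem. Finally, the push-forward of $\mu$ to $Y'$ is
$T$-invariant, and therefore
$$\chi(\Phi'',\mu)=1+2\left(\frac3{12}-\frac1{36}-\frac1{18}
-\frac12\right)=\frac13\quad.\qedhere$$
\end{proof}

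\subsection{}
The surface $P=D_{y_1y_2}$ lies in $\Phi''$, but not in the divisor of
Lemma~\ref{plus}. In order to obtain a log resolution we have to blow it
up, without creating a multiplicity $-1$.

\begin{prop}\label{local}
There exist a nonsingular projective fourfold $Z$, a closed subset
$\Psi\subset Z$, and an isomorphism
$Z\smallsetminus\Psi\cong Y^-\smallsetminus\Phi$, such that:
\begin{enumerate}
\item the components of $\dv\omega$ and the divisors contained in
$\Psi$ form a divisor with normal crossings, which contains $\Psi$;
\item the order of $\omega$ along each divisor contained in $\Psi$ is
$-4$, $-2$, $0$, or $1$;
\item $\chi(\Psi,\mu)-\chi(\Phi,\mu)=\frac23$.
\end{enumerate}
\end{prop}

\begin{proof}
We blow up $Y''$ in three steps, along centers lying over $\Phi^+$. At
each step the center has normal crossings with the total transform of the
divisor of Lemma~\ref{plus}.

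The maximal cones of $Y''$ containing $y_1y_2$ correspond to
consecutive pairs in the cycle $x_1,p_1,v,z,u,p_2,x_2$. The curve
$D_{vy_1y_2}$ is covered by the charts $p_1vy_1y_2$ and $zvy_1y_2$. In
both, $F$ can replace the coordinate $y_2$, and the curve is
$v=y_1=F=0$. The same holds for the disjoint curve $D_{uy_1y_2}$, with
$y_1$ and $y_2$ exchanged. First we blow up these two curves. This adds
the rays $q_1$ and $q_2$, along which $\omega$ has order $0$.

The cycle is now $x_1,p_1,q_1,z,q_2,p_2,x_2$, and \eqref{cox} gives
$F=z$ on $P$. Thus $P$ meets $B$ only along $D_z$, in the two charts
$zq_iy_1y_2$. Second, we blow up $D_z\cap B$. The order of $\omega$
along the exceptional divisor is $-4+1+1=-2$.

In the chart $zq_1y_1y_2$ we have $F=z+q_1y_1+y_2$. So
$(z,F,q_1,y_1)$ are coordinates, and $P$ is given by $y_1=0$, $F=z$.
After the second blow-up we may write $F=zt$, and $P$ becomes $y_1=0$,
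$t=1$. This has normal crossings with the divisor $z\,t\,q_1=0$. The chart
$zq_2y_1y_2$ is symmetric, and elsewhere $P$ is a toric stratum
disjoint from $B$. Third, we blow up $P$. The order of $\omega$ along
the exceptional divisor is $1$.

Let $Z$ be the result and let $\Psi$ be the inverse image of $\Phi^+$.
Then $Z$ is projective by Lemma~\ref{proj}, and (2) holds.
Lemmas~\ref{blowup}, \ref{minus}, and~\ref{plus} give (3). For (1), it
remains to see that the divisor contains $\Psi$. A new cone of $Y^+$
involving none of $b,u,v$ is a face of $x_1y_1x_2y_2$. It must contain
$y_1y_2$, because $x_1x_2y_1$ and $x_1x_2y_2$ are cones of $Y^-$.
Hence $\Phi^+\subset D_b\cup D_u\cup D_v\cup P$, as needed.
\end{proof}

%%%

\section{Contracting the divisor}\label{contraction}

\subsection{}\label{separate}
We use the familiar device of making a divisor negative by blowing up
its intersection with a sufficiently positive one; see \cite{Kol} for
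related constructions of singularities with prescribed exceptional
divisor.

Let $H,D_1,\dots,D_k$ be nonsingular divisors with normal crossings,
and let $D=\sum D_i$. To {\em separate $H$ from $D$\/} is to blow up
$H\cap D_1$, then the intersection of the proper transforms of $H$ and
$D_2$, and so on. Denote the exceptional divisors by $G_i$, proper
transforms by a tilde, and pull-backs by the original letter. Then
$$D_i=\Til D_i+G_i,\qquad H=\Til H+\sum G_i,\qquad
\Til H\cap\Til D=\emptyset\quad,$$
and the relative canonical divisor is $\sum G_i$. If $h$ and $d$ are
the sections defining $H$ and $D$, the complement of $\Til D$ is the
hypersurface $h=td$ in the total space of $\cO(H-D)$, where $t$ is the
fiber coordinate. In particular, this complement is affine over the original
variety. For $k=1$ all this is the usual description of a blow-up, and
the general case follows by induction.

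\subsection{}
On $Y^-$ the pull-back of $A$ is $D_a+D_b+D_u+D_v$, and
$$B\sim A+R+S,\qquad \dv\omega=B+D_u+D_v-4(A+R+S)\quad.$$
Let $H_0$ be the pull-back of a general member of $|2M|$ on $Y$.
Separate $H_0$ from $B$. Call the resulting variety $Y_1$ and the
exceptional divisor $G$, and put $N=\Til H_0\sim 2M-G$. Then
\begin{equation}\label{N}
N\sim\Til B+M+S+(S-A)\quad.
\end{equation}
Since $N$ is disjoint from $\Til B$, Lemma~\ref{Y} shows that $N$ is
base-point-free. Also,
\begin{align*}
K_{Y_1}&\sim \Til B+2G+D_u+D_v-4(A+R+S)\\
&\sim \Til B+D_u+D_v-4A-2N+8S\quad.
\end{align*}

Next choose general members $A'\in|5N+S|$ and $H\in|6N+4S|$, and put
$D=A+A'$. By Bertini's theorem, the divisors we have chosen are transversal to
all strata considered so far. They all miss the inverse image of $C_a\cup C_b$:
this is so for $H_0$ because $M\cdot C_a=M\cdot C_b=0$, hence for $5N+S$
and $6N+4S$, and hence for general members of these systems. We have
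$$H-D\sim N+2S+(S-A),\qquad K_{Y_1}\sim 3H-4D+\Til B+D_u+D_v\quad.$$

Separate $H$ from $D$, and call the result $W$. Write
$G_b$, $G_u$, $G_v$ for the exceptional divisors corresponding to $D_b$,
$D_u$, $D_v$. Using \eqref{N},
\begin{equation}\label{H}
\Til H\sim\Til D+N+2S+(S-A)\sim\Til D+\Til B+M+3S+2(S-A)\quad,
\end{equation}
and $K_W\sim 3\Til H+\Delta$, where
\begin{equation}\label{K}
\Delta=\Til B+G_u+G_v-3(\Til D_u+\Til D_v)
-4(\Til D_a+\Til D_b+\Til{A'})\quad.
\end{equation}
As $\Til H$ is disjoint from $\Til D$, the first equivalence in
\eqref{H} shows that $\Til H$ is base-point-free. Let $f:W\to X$ be the
Stein factorization of the morphism it defines. Then $X$ is normal and
projective, and $\Til H=f^*H_X$ for a Cartier divisor $H_X$.

\begin{claim}\label{exc}
The map $f$ is birational and contracts every component of $\Delta$.
Its exceptional locus is contained in the union of the support of
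$\Delta$ and the surface $Q'=G_b\cap D_{x_1}$.
\end{claim}

\begin{proof}
Let $C$ be a contracted irreducible curve not contained in
$\Til D\cup\Til B$. All terms on the right of \eqref{H} have
nonnegative degree on $C$, so they all have degree $0$. In particular $C$
misses $\Til D\cup\Til B$. The complement of this divisor is affine over
$Y^-$, so the image of $C$ in $Y^-$ is a curve. It has degree $0$ for
$M$, $S$, and $A$. By Lemma~\ref{Y}, its image in $Y$ is a point or lies
in $Q$. So the image in $Y^-$ lies in $D_u\cup D_v\cup D_{bx_1}$, and
$C\subset G_u\cup G_v\cup Q'$. By Zariski's main theorem, $f$ is
birational and its exceptional locus is bounded as stated.

Conversely, $\Til D$ is contracted because it misses $\Til H$. A
general fiber of $\Til B\to Y_0$ misses $N$ and $S$, hence $H$, so
$\Til B$ is contracted. A general fiber $\ell$ of $D_u\to D_{ax_2}$ has
degree $0$ for $N$, $S$, and $A$, hence for $H$ and $D$. Since $H$ is
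general, a dense subset of $H\cap D_u$ is a union of such fibers. By
\S\ref{separate}, the part of $W\smallsetminus\Til D$ over one of them
is $\ell\times\Abb^1$. The curves $\ell\times\{t\}$ have degree $0$ for
$\Til H$ and sweep out a dense subset of $G_u$. So $G_u$ is contracted,
and the same argument applies to $G_v$.
\end{proof}

\subsection{}\label{mainproof}
{\em Proof of Theorem~\ref{main}.\/} On $Y$ we have $B\cap Q=C_b$.
Therefore $H\cap D_{bx_1}$ misses $B$, and near it $Y_1$ agrees with
$Y^-$. There the toric divisors, $A'$, and $H$ have normal crossings,
and $W$ is obtained by blowing up strata. It follows that $Q'$ is
nonsingular, has normal crossings with $\Delta+\Til H$, and lies in no
component of this divisor.

Let $V^-$ be the blow-up of $W$ along $Q'$, with exceptional divisor
$G'$, and let $\pi_-:V^-\to X$ be the induced map. By Claim~\ref{exc}
its exceptional locus is the support of $\Delta+G'$, so it is a log
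resolution. Choose a rational $4$-form $\eta$ with divisor
$3\Til H+\Delta+G'$ on $V^-$. On $X$ its divisor is $3H_X$. Hence $K_X$
is Cartier, and
$$K_{\pi_-}=\Delta+G'\quad.$$
By \eqref{K} the discrepancies are $1$, $-3$, and $-4$.

All centers blown up in passing from $Y^-$ to $V^-$ are disjoint from
$\Phi$. So we may perform the same blow-ups on the variety $Z$ of
Proposition~\ref{local}. We obtain a nonsingular projective variety
$V^+$, with
$$V^+\smallsetminus\Psi=V^-\smallsetminus\Phi\quad.$$
The set $\Phi$ is connected and lies in $\Til D$, so $\pi_-(\Phi)$ is a
point $o$. In the closure of the graph of $V^+\dashrightarrow V^-$,
every point over $\Psi$ maps to $\Phi$. Hence the closure of the graph
of $V^+\dashrightarrow X$ maps bijectively to $V^+$. By Zariski's main
theorem we get a morphism $\pi_+:V^+\to X$, with $\pi_+(\Psi)=o$.

The exceptional locus of $\pi_+$ is the union of $\Psi$ and the proper
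transform of the support of $\Delta+G'$. By Proposition~\ref{local}~(1),
it is a divisor with normal crossings. The forms $\eta$ and $\omega$
have the same divisor near $\Phi$, so $\eta/\omega$ is a unit there.
It then has order $0$ along every divisor contained in $\Psi$. Thus
$K_{\pi_-}$ agrees with $\dv\omega$ near $\Phi$, and $K_{\pi_+}$ agrees
with $\dv\omega$ near $\Psi$. By Proposition~\ref{local}~(2), the
discrepancies of $\pi_+$ are as stated, and by (3)
$${\pi_+}_*\,\mu_{K_{\pi_+}}-{\pi_-}_*\,\mu_{K_{\pi_-}}
=\tfrac23\,\one_{\{o\}}\quad.$$
The theorem now follows from \eqref{csm}.\qed

%%%

\section{Applications}\label{applications}

\subsection{Other stringy invariants}
On a given log resolution with no discrepancy $-1$, the stringy
expression in the Grothendieck ring specializes to the stringy
$E$-function $E(u,v)$ (\cite{VeyZ}, 0.1 and 1.8). The expression for
the elliptic genus specializes to $E(u,1)$, up to a factor depending
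only on the dimension; this is the computation in the proof of
\cite{BL}, Proposition~3.7, which does not use the signs of the
discrepancies. The limit of $E(u,1)$ as $u\to1$ is the stringy Euler
number. By Corollary~\ref{alldim}, each of these expressions depends on
the resolution in every dimension $\ge4$.

\subsection{A nonsingular base}
Definition~\ref{adm}, like the definition in \cite{Alu}, \S3.3, requires normal
crossings only for the sum $\cD+K_\pi$. With this definition the
singularities of the base are not needed.

\begin{prop}
There are a divisor $\cD$ of $\cC_{\Pbb^4}$, with integer coefficients,
and two maps $\pi_\pm$ admissible for it, such that
$\deg\gamma(\pi_+,\cD)-\deg\gamma(\pi_-,\cD)=\frac23$.
\end{prop}

\begin{proof}
The monomials $y_1$, $y_2$, $x_1y_2^3$, $x_2y_2^2$ on the torus are
regular on $Y^-\smallsetminus(R\cup S)$ and vanish on $\Phi$. They
define a birational map to $\Pbb^4$. Resolve its indeterminacies by
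blow-ups over $R\cup S$, in such a way that the total transform of
$\dv\omega$ has normal crossings. Perform the same blow-ups on $Z$. As
in \S\ref{mainproof}, both varieties then map to $\Pbb^4$.

Let $\cD$ be the sum of the divisor of $\omega$ on $\Pbb^4$ and
$k(R+S)$. On both varieties $\cD+K_{\pi_\pm}=\dv\omega+k(R+S)$, and for
$k\gg0$ no multiplicity equals $-1$. Now apply
Proposition~\ref{local}~(3).
\end{proof}

This does not conflict with the method of variable multiplicities in
\cite{Alu}, \S8, or with \cite{VeyP}, Proposition~2.6. These need $\cD$
and $K_\pi$ to be supported individually on one divisor with normal
crossings.

%%%

\section{Low dimension}\label{lowdim}

\subsection{}
The argument for surfaces in the next statement is essentially the one
in \cite{VeyP}, Theorem~3.6. We include it to show how close
Corollary~\ref{alldim} is to being sharp.

\begin{prop}\label{low}
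If $\pi_1$ and $\pi_2$ are admissible for $\cD$, then
$\gamma(\pi_1,\cD)-\gamma(\pi_2,\cD)$ is supported in codimension
$\ge3$. In particular, the two classes agree if $\dim X\le2$.
\end{prop}

\begin{proof}
Let $\Delta_i=\cD+K_{\pi_i}$ on $V_i$, with weight $\mu_i$. We only use
the fact that $\alpha_1^*\Delta_1+K_{\alpha_1}=
\alpha_2^*\Delta_2+K_{\alpha_2}$ on a common nonsingular modification
$\alpha_i:V\to V_i$. By \eqref{csm}, it is enough to show that
$\delta={\pi_1}_*\mu_1-{\pi_2}_*\mu_2$ is supported in codimension
$\ge3$. For curves there is nothing to prove.

For surfaces, both $V_i$ map to the minimal resolution $V_0$ of the
base. We show that the weights have the same push-forward to any
nonsingular $V_0$ dominated by both, by induction on the number of
exceptional curves. Let $x\in V_0$. If neither map is an isomorphism
over $x$, both factor through the blow-up of $x$, and the induction
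hypothesis applies. Otherwise, over a neighborhood of $x$ one of the
$V_i$ is obtained from the other by blowing up points. No exceptional
curve has multiplicity $-1$, so Lemma~\ref{blowup} applies at each
step.

Let $n=\dim X>2$, and suppose that the support of $\delta$ has
dimension $\ge n-2$. After shrinking $X$, there is a morphism
$X\to\Abb^{n-2}$ whose restriction to this support is dominant. Over a
general point of $\Abb^{n-2}$, the fibers of $V$, $V_1$, $V_2$ are
nonsingular surfaces, transversal to the strata of the divisors. They map
birationally to the fiber of $X$, and the relation between the
$\Delta_i$ restricts to them. By the case of surfaces, $\delta$ vanishes
on the general fiber, a contradiction.
\end{proof}

\subsection{}
Independence for multiplicities $\ne-1$ thus holds in dimension $\le2$
and fails in dimension $\ge4$. Dimension three is not decided by our
arguments. The proof of Proposition~\ref{low} rests on minimal
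resolutions of surfaces, and we have not found a threefold analog of
Proposition~\ref{local}.

%%%

\end{document}
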